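# Local Conservation Laws of Multi-Dimensional Hamiltonian Hydrodynamic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hydrodynamic lattices of moments associated with the Kupershmidt–Manin bracket are considered in any dimension $d\ge2$. Suppose that the Hamiltonian density is nonlinear and that the particle velocities fill at least a two-dimensional set. We prove that every translation invariant local conserved density, of any differential order, is a multiple of the energy plus a differential function of the mass and momentum densities. Under an explicit generic condition there are exactly $d+2$ such densities. The two-dimensional Benney lattice has exactly nine local conservation laws, four of them translation invariant. Galilean invariant lattices with an extra hydrodynamic conservation law are classified, and a two-dimensional lattice with exactly five is constructed. The hydrodynamic conservation laws of the Russo–Smereka model are also determined.

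*keywords*: Vlasov kinetic equation, hydrodynamic lattice, Kupershmidt–Manin bracket, conservation law, integrability.

## 1 Introduction

D.J. Benney [3] showed that the moments $A^{k,m}$ of the two horizontal velocities in a shallow fluid layer satisfy the hydrodynamic lattice

$$A^{k,m}_t+A^{k+1,m}_x+A^{k,m+1}_z+kA^{k-1,m}A^{0,0}_x+mA^{k,m-1}A^{0,0}_z=0. \tag{1}$$

He found four conservation laws: mass, two components of momentum, and energy. The one-dimensional chain has infinitely many [2, 11].

Following J. Gibbons [7], M.V. Pavlov [13] wrote (1) in Hamiltonian form with the two-dimensional Kupershmidt–Manin bracket. Multi-dimensional moment brackets also appear in [8, 10]. He observed that the same four laws hold for every Hamiltonian density $h$. He stated without proof that there are no others unless $h$ is very special, and he conjectured that the special lattices are integrable.

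One-dimensional results support such a conjecture. For the Hamiltonian chains studied in [6], one extra conservation law involving the next moment implies infinitely many. In several dimensions, classifications of conservation laws are known for finite-component fluid systems (see [1]). We know of none for lattices.

In this paper we obtain the following results for all $d\ge2$.

**1.** If $h$ is nonlinear and the particle velocities fill at least a two-dimensional set, then the moments of order two and higher enter a translation invariant conserved density only through $h$ (Theorem 1). So no such lattice, however special, has an analogue of the Benney hierarchy.

**2.** Under an explicit generic condition, all local conserved densities are combinations of mass, momentum and energy with coefficients depending on $x,t$ (Theorem 2). This proves the first statement of [13]. For (1) we give the complete list (Theorem 3).

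**3.** We classify the Galilean invariant lattices with an extra hydrodynamic conservation law (Theorem 4). One of them has exactly five for $d=2$. Thus the conjecture fails if integrability means infinitely many hydrodynamic conservation laws.

**4.** The list of conservation laws given in [13] for the Russo–Smereka model is complete among densities depending on the moments and the gradient of the potential (Theorem 5).

The idea that an extra integral of motion must be compatible with two-particle scattering comes from S. Coleman and J. Mandula [5] and from V.E. Zakharov and E.I. Schulman [15]. In Section 3 we develop an algebraic version of it for moments and prove that the scattering cannot be trivial.

## 2 Hamiltonian Hydrodynamic Lattices

We sum over repeated indices. We write $\partial_i=\partial/\partial p_i$, and $D_i,D_t$ are total derivatives in $x_i,t$. The letters $p,q,r,k$ now denote vectors in $\mathbb R^d$.

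**1.** Let $A^\alpha=\int p^\alpha f\,dp$, $\alpha\in\mathbb N^d$, be the moments of a distribution function. We treat them as independent variables on a product $\Omega$ of open intervals. Let $R=\mathbb R[p]$, and let $\langle\cdot\rangle$ be the linear functional with $\langle p^\alpha\rangle=A^\alpha$. Put $\rho=\langle1\rangle$ and $m=\langle p\rangle$, and assume $\rho>0$ on $\Omega$.

We identify a polynomial $\varphi=\varphi_\alpha p^\alpha$ with the one-form $\varphi_\alpha dA^\alpha$, and write

$$\varphi[D_iA]=\varphi_\alpha D_iA^\alpha,\qquad \varphi'(p,q)=\frac{\partial\varphi(p)}{\partial A^\beta}\,q^\beta .$$

The form is closed if and only if $\varphi'$ is symmetric in $p,q$.

Let $h$ be an analytic function of finitely many moments. The particle energy and the interaction kernel are

$$E(p)=\frac{\partial h}{\partial A^\alpha}p^\alpha,\qquad K(p,q)=E'(p,q).$$

Let $N$ be the degree of $E$, and $E_N$ its leading form. The Vlasov equation $f_t+\partial_iE\,f_{x_i}-D_iE\,\partial_if=0$ gives the Hamiltonian lattice of [13]:

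$$D_t\langle\varphi\rangle+D_i\langle\varphi\,\partial_iE\rangle+\langle\partial_i\varphi\,D_iE\rangle=0,\qquad\varphi\in R. \tag{2}$$

Its quasilinear form is $D_t\langle\varphi\rangle+(L_i\varphi)[D_iA]=0$, where

$$(L_i\varphi)(p)=\varphi(p)\,\partial_iE(p)+\big\langle\partial_{r_i}\big(\varphi(r)K(r,p)\big)\big\rangle_r . \tag{3}$$

The densities $\rho$, $m_l$, $h$ are conserved, with fluxes

$$\langle\partial_iE\rangle,\qquad\langle\partial_i(p_lE)\rangle-\delta_{il}h,\qquad\langle E\,\partial_iE\rangle. \tag{4}$$

**Definition.** The lattice is *admissible* if $h$ is not affine in the moments and the matrix $(\partial_i\partial_jE)$ has rank at least two for some $A$ and $p$.

In this case $N\ge2$. By analyticity there is a dense open set $\Omega'\subset\Omega$ on which $K\ne0$, $E_N\neq0$, and the rank condition holds for some $p$.

Neither assumption can be dropped in Theorem 1 below. If $h$ is affine, every moment is conserved. If $h=\frac12A^{2,0}+\frac12(A^{0,0})^2$, the rank is one, and the moments $A^{n,0}$ obey the one-dimensional Benney chain.

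**2.** A *density* $g$ is a smooth function of $x,t$ in a box, of finitely many moments, and of finitely many of their $x$-derivatives. The values of the derivatives are unrestricted. A density is:

- *conserved* if $D_tg$ is a divergence $D_iX^i$ of such functions;
- *translation invariant* if it does not contain $x,t$;
- *hydrodynamic* if it depends on the moments only.

We count densities modulo divergences, which include the constants, and write $\equiv$ for this equivalence.

We use two standard facts [12]. A density is a divergence if and only if its variational derivatives vanish. The variational derivative of a conserved density satisfies the adjoint linearized equation. All sums that occur are finite.

To write down the adjoint equation, differentiate (3) with $\varphi$ fixed. The term containing third derivatives of $h$ is symmetric in $p,q$, and we get

$$(L_i\varphi)'(p,q)-(L_i\varphi)'(q,p)=-\big(\partial_i\varphi(p)-\partial_i\varphi(q)\big)K(p,q). \tag{5}$$

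Hence the polynomial $G=p^\alpha\,\delta g/\delta A^\alpha$ of a conserved density satisfies

$$D_tG+L_iD_iG=\Big(\big(\partial_iG(p)-\partial_iG(q)\big)K(p,q)\Big)[D_iA], \tag{6}$$

where the square bracket acts on $q$.

Put $L=k_iL_i$, $\partial=k_i\partial_i$, $v=\partial E$ and $w=\partial G$. If $G$ contains no derivatives of the moments, the terms of (6) linear in first derivatives give

$$(L\otimes1-1\otimes L)\,G'=\big(w(p)-w(q)\big)K. \tag{7}$$

By (5), this says exactly that the one-form $LG$ is closed. By (3), it can be written as

$$\big(v(p)-v(q)\big)G'+K\circ G'-G'\circ K=\big(w(p)-w(q)\big)K, \tag{8}$$

where $(X\circ Y)(p,q)=\langle\partial_r(X(p,r)Y(r,q))\rangle_r$ and $\partial_r=k\cdot\nabla_r$.

**3.** For $X\in R\otimes R$, let $\operatorname{ran}X$ be the smallest subspace $V$ with $X\in V\otimes R$.

**Lemma 1.** *Let $N\ge2$, $\partial E_N\ne0$ and $(L\otimes1)X=(1\otimes L)X$. Then $\operatorname{ran}X$ is $L$-invariant and consists of affine polynomials.*

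**Proof.** Applying linear functionals to the second factor gives the invariance. The last term in (3) has degree at most $N$. So if $\deg\varphi\ge2$, then $\deg L\varphi=\deg\varphi+N-1>\deg\varphi$. No such $\varphi$ lies in a finite-dimensional invariant subspace. ∎

**Definition.** An admissible lattice is *regular* if, for some $A$ and $k$, the operator $L$ has no nonzero invariant subspace of affine polynomials.

The largest such subspace consists of the affine $\ell$ for which $L\ell,\dots,L^{d+1}\ell$ are all affine. It is the kernel of a matrix with analytic entries. So for a regular lattice it is zero on a dense open set of $(A,k)$.

If the lattice is not regular, $h$ satisfies a system of second order differential equations. This system is nontrivial, because for $K=0$ the operator $L$ is multiplication by $v$ and has no eigenvectors. In this sense regular lattices are generic.

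## 3 The Scattering Lemma

In this Section the moments are fixed and the components of $k$ are indeterminates. We allow $K$ to depend on $k$, which is needed in Section 7.

**Lemma 2.** *Let $\langle1\rangle\ne0$, and let $E\in R$ have degree $N$ and a Hessian of rank at least two at some point. Let $U\subset R$ be a nonzero space of polynomials of degree at most $N$. Let $K$ be a nondegenerate symmetric tensor in $U\otimes U$ with coefficients in $\mathbb R(k)$. Suppose that (8) holds for some $G\in R$, with some kernel $\widetilde K\in\mathbb R(k)[p,q]$ in place of $G'$. Then $G=cE+\ell$, where $c\in\mathbb R$ and $\ell$ is affine.*

**Proof.** Introduce one more indeterminate $\lambda$, and put

$$y=v-\lambda,\qquad F=\mathbb R(k,\lambda)\subset\Lambda=\mathbb R(k)((\lambda^{-1})),\qquad S=F[p]/(y).$$

The substitution $\lambda=v$ embeds $S$ in the field $\mathbb R(k,p)$, so $S$ is a domain. If $\varphi\in\mathbb R(k)[p]$ is algebraic over $F$ in $S$, then differentiating its minimal equation gives

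$$\nabla_p\varphi\wedge\nabla_pv=0. \tag{9}$$

Subscripts $F$ and $\Lambda$ denote extension of scalars.

**1. The scattering matrix.** Define a $\Lambda$-linear functional by

$$\Pi(\varphi)=-\sum_{j\ge0}\lambda^{-j-1}\langle\partial(v^j\varphi)\rangle,\qquad\varphi\in R.$$

Then $\Pi(y\varphi)=\langle\partial\varphi\rangle$. On $\Lambda[p,q]$ introduce the associative product $(X\bullet Y)(p,q)=\Pi_r\big(X(p,r)Y(r,q)\big)$, and adjoin a unit $\mathbf 1$. The operation $[w,X]=(w(p)-w(q))X$, with $[w,\mathbf 1]=0$, is a derivation of this product.

With $X=y(p)\widetilde K$ and $Y=y(q)\widetilde K$, identity (8) becomes

$$(\mathbf 1+K)\bullet X-Y\bullet(\mathbf 1+K)=[w,K].$$

Since $\Pi=O(\lambda^{-1})$, we have $(\mathbf 1+K)^{-1}=\mathbf 1-T$, where $T=K-K\bullet K+\dots\in U_\Lambda\otimes U_\Lambda$. The tensor $T$ is nondegenerate, and its inverse is the bilinear form

$$T^{-1}(\varphi,\psi)=K^{-1}(\varphi,\psi)+\Pi(\varphi\psi)\qquad\text{on }U_\Lambda. \tag{10}$$

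Applying the derivation to $(\mathbf 1+K)^{-1}$, we obtain

$$[w,T]=(\mathbf 1-T)\bullet[w,K]\bullet(\mathbf 1-T)=X\bullet(\mathbf 1-T)-(\mathbf 1-T)\bullet Y.$$

The first term is divisible by $y(p)$ and the second by $y(q)$. Therefore the image $\bar T$ of $T$ in $S_\Lambda\otimes_\Lambda S_\Lambda$ satisfies

$$(w\otimes1)\bar T=(1\otimes w)\bar T. \tag{11}$$

**2. The scattering is nontrivial.** We prove that $\bar T\ne0$. Put

$$Z_0=\{\ell\in F[p]:\ y\ell\in U_F\},\qquad Z=yZ_0,\qquad s=\dim U,\qquad z=\dim Z.$$

Let $\bar U$ and $\bar Z_0$ be the images of $U_F$ and $Z_0$ in $S$. Then $\dim\bar U=s-z$. Put $\bar z=\dim\bar Z_0$.

Suppose that $\bar T=0$. Then $T$ maps the annihilator of $Z_\Lambda$ injectively into $Z_\Lambda$. Hence

$$s-z\le z, \tag{12}$$

and in the case of equality the form (10) vanishes on $Z$.

The space $U_F$ is preserved by $\partial/\partial\lambda$ and $\partial/\partial k_i$. Differentiating $y\ell\in U_F$ and reducing modulo $y$, we find

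$$\bar Z_0\subset\bar U,\qquad \partial_iE\cdot\bar Z_0\subset\bar U.$$

If $\bar U=\bar Z_0$, this space is nonzero, because $U$ embeds in $S$. It is also finite-dimensional and stable under multiplication by each $\partial_iE$. Then each $\partial_iE$ is algebraic over $F$, and (9) contradicts the rank assumption. Thus

$$s-z\ge\bar z+1. \tag{13}$$

A nonzero element of the kernel of $Z_0\to S$ has the form $y\psi$ with $y^2\psi\in U_F$. This requires $2(N-1)+\deg\psi\le N$, that is, $N=2$ and $\psi\in F$. Hence $\bar z\ge z-1$, with equality only if $N=2$ and $y^2\in U_F$.

Comparing with (12) and (13), we see that all three inequalities are equalities. So $N=2$, $y^2\in U_F$, and (10) vanishes on $Z$.

Differentiating $y^2$ in $\lambda$ gives $y,1\in U_F$. Thus both $y$ and $vy=y^2+\lambda y$ belong to $Z$, and

$$K^{-1}(y,y)=-\langle\partial v\rangle,\qquad K^{-1}(vy,vy)=-\langle\partial(v^2y)\rangle .$$

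These are polynomial identities in $\lambda$, and $K^{-1}$ does not depend on $\lambda$. The coefficient of $\lambda^2$ in the second identity gives $K^{-1}(v,v)=0$. The constant term of the first gives

$$K^{-1}(v,v)=-\langle1\rangle\,k_ik_j\,\partial_i\partial_jE\neq0.$$

This contradiction proves that $\bar T\neq0$.

**3. The function $w$ is algebraic over $F$.** By (11), $\operatorname{ran}\bar T$ is a nonzero finite-dimensional subspace of $S_\Lambda$ that is stable under multiplication by $w$. It is therefore annihilated by a nonzero polynomial in $w$ with coefficients in $\Lambda$.

Suppose that $w$ is transcendental over $F$. Then $S$ is a torsion-free module over the principal ideal domain $F[w]$, so its finitely generated submodules are free. Hence $S_\Lambda$ is torsion-free over $\Lambda[w]$, which is a contradiction. So $w$ is algebraic over $F$.

**4. The Hessians are proportional.** Let $\mathsf E,\mathsf G$ be the Hessians of $E,G$ in $p$. By (9), $\mathsf Gk\wedge\mathsf Ek=0$ for all $k$.

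Fix $p$ with $\operatorname{rank}\mathsf E\ge2$. For $k\notin\ker\mathsf E$ we have $\mathsf Gk=c(k)\mathsf Ek$. By additivity, $c(k)=c(\tilde k)$ whenever $\mathsf Ek$ and $\mathsf E\tilde k$ are independent. Since the rank is at least two, $c(k)$ does not depend on $k$. Thus $\mathsf G=c(p)\mathsf E$ on an open set.

The symmetry of third derivatives gives $\partial_lc\,\mathsf E_{ij}=\partial_ic\,\mathsf E_{lj}$. So $\nabla c$ is parallel to every column of $\mathsf E$, and hence $\nabla c=0$. The polynomial $G-cE$ has zero Hessian on an open set, and is affine. ∎

## 4 Local Conservation Laws

Let the lattice be admissible. We first remove the derivatives of the moments. Write $A^\beta_I$ for $D^IA^\beta$, and $G^+$ for the part of $G$ of degree at least two in $p$.

**Lemma 3.** *If $G$ satisfies (6), then $G^+$ depends on $x,t,A$ only. If the lattice is regular, the same is true of $G$.*

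**Proof.** The affine part of $G$ contributes nothing to the right-hand side of (6). To the left-hand side it contributes terms of degree at most $N$ in $p$.

Suppose that the highest derivatives in $G^+$ have order $n\ge1$. Let $G_\mu$, $\mu\ge2$, be the homogeneous component of highest degree that contains them. In (6), take the terms of degree $\mu+N-1$ in $p$ that contain derivatives of order $n+1$.

The right-hand side has order at most $n$. Since $\mu+N-1>\max(\mu,N)$, neither $D_tG$ nor the last term of (3) contributes. Only $\partial_iE_N\,D_iG_\mu$ remains, and therefore

$$(k\cdot\nabla E_N)\sum_{|I|=n}\frac{\partial G_\mu}{\partial A^\beta_I}\,k^Iq^\beta=0.$$

The first factor is a nonzero polynomial on $\Omega'$. So the second vanishes identically, contrary to the choice of $G_\mu$.

Now let the lattice be regular, and let $G$ have order $n\ge1$. The terms of order $n+1$ in (6) give

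$$(L\otimes1)X=(1\otimes L)X,\qquad X=\sum_{|I|=n}\frac{\partial G(p)}{\partial A^\beta_I}\,k^Iq^\beta .$$

By Lemma 1 and regularity, $X=0$ on a dense set. This is again a contradiction. ∎

**Lemma 4.** *Let $G$ depend on $x,t,A$ only and satisfy (7) for all $k$. Then $G=c(x,t)E+\ell$ with $\ell$ affine in $p$, and $(L\otimes1)\ell'=(1\otimes L)\ell'$.*

**Proof.** At points of $\Omega'$ apply Lemma 2 with $U=\operatorname{ran}K$. It gives $G=cE+\ell$, where $c(x,t,A)$ is smooth on $\Omega'$.

Identity (7) also holds with $E$ in place of $G$, and $w-cv$ does not depend on $p$. Subtracting, we see that

$$X=G'-cK=E(p)\,c'(q)+\ell'(p,q)$$

satisfies $(L\otimes1)X=(1\otimes L)X$. By Lemma 1, $X$ is affine in $p$. Hence $c'=0$, that is, $c$ is locally independent of $A$.

It remains to extend this to $\Omega$. Choose a coefficient $E_\alpha\not\equiv0$ with $|\alpha|=N$. Near any point of $\Omega$, some derivative $\partial_A^\gamma E_\alpha$ is nonzero, by analyticity. The formula $c=\partial_A^\gamma G_\alpha/\partial_A^\gamma E_\alpha$ extends $c$ smoothly. Since $\Omega$ is connected, $c=c(x,t)$. ∎

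**Theorem 1.** *Every translation invariant conserved density of an admissible lattice has the form*

$$g\equiv c\,h+\Psi,$$

*where $c$ is a constant and $\Psi$ depends only on $\rho$, $m$ and their derivatives. If $g$ is hydrodynamic, then $g=ch+\Psi(\rho,m)$.*

**Proof.** Let $g_0(A)$ and $G_0(A)$ be the values of $g$ and $G$ when all derivatives of the moments are zero. Since $g$ does not contain $x$, we have $G_0=p^\alpha\partial g_0/\partial A^\alpha$.

Differentiate (6) with respect to the first derivatives of the moments, and then set all derivatives to zero. This gives (7) for $G_0$. By Lemma 4, $G_0-cE$ is affine in $p$ for a constant $c$. By Lemma 3, $G^+=G_0^+$. Therefore

$$\frac{\delta(g-ch)}{\delta A^\alpha}=0\qquad\text{for }|\alpha|\ge2.$$

Move these moments along a straight line to constant values. The density $g-ch$ changes by a divergence and becomes the required $\Psi$. If $g$ is hydrodynamic, then $g-ch$ does not depend on these moments at all. ∎

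**Theorem 2.** *Every conserved density of a regular lattice has the form*

$$g\equiv c(x,t)\,h+b_l(x,t)\,m_l+a(x,t)\,\rho .$$

*Such a density is conserved if and only if the expression*

$$c_th+b_{l,t}m_l+a_t\rho+c_{x_i}\langle E\,\partial_iE\rangle+b_{l,x_i}\big(\langle\partial_i(p_lE)\rangle-\delta_{il}h\big)+a_{x_i}\langle\partial_iE\rangle \tag{14}$$

*does not depend on the moments. The translation invariant conserved densities are exactly the linear combinations of the $d+2$ densities $\rho,m_1,\dots,m_d,h$.*

**Proof.** By Lemma 3, $G$ depends on $x,t,A$ only, so (7) holds. By Lemma 4, $G=cE+\ell$. By Lemma 1 and regularity, $\ell'=0$. Hence $G=cE+b_lp_l+a$, with coefficients depending on $x,t$ only. This determines $g$ up to a divergence.

By (4), $D_tg$ is equivalent to (14). A function of $x,t,A$ is a divergence if and only if it does not depend on $A$. Finally, if $G$ does not contain $x,t$, then $a,b,c$ are constants. ∎

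## 5 The Benney System

Consider first the family $h=\frac12\langle|p|^2\rangle+W(\rho,m)$, where $W$ is not affine. Here $L$ raises the degree of every nonconstant affine polynomial to two, and

$$L1=k\cdot(I+\rho W_{mm})p+\text{const}.$$

Hence the lattice is regular unless

$$W=-\frac{|m|^2}{2\rho}+\beta(\rho)\cdot m+Q(\rho).$$

In this exceptional case the mass flux is $\rho\beta(\rho)$, and every function of $\rho$ is conserved. So within this family, regularity is necessary as well as sufficient for the absence of extra laws.

The barotropic lattices of [13] correspond to $W=Q(\rho)$, and (1) corresponds to $d=2$, $Q=\rho^2/2$. An affine term in $Q$ does not affect the lattice, so we take $Q$ modulo such terms.

**Theorem 3.** *Let $d\ge2$ and $h=\frac12\langle|p|^2\rangle+Q(\rho)$ with $Q''\not\equiv0$. The conserved densities of all differential orders are spanned by*

$$\rho,\qquad m_i,\qquad h,\qquad x_im_l-x_lm_i,\qquad x_i\rho-tm_i,$$

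*unless $Q=\kappa\rho^{1+2/d}$. In that case there are exactly two more:*

$$2th-x\cdot m,\qquad t^2h-t\,x\cdot m+\tfrac12|x|^2\rho .$$

*In particular, the Benney lattice (1) has exactly nine local conservation laws.*

**Proof.** The lattice is regular, so Theorem 2 applies. Put $P=\rho Q'-Q$. The fluxes (4) are

$$m_i,\qquad\langle p_ip_l\rangle+P\delta_{il},\qquad\tfrac12\langle|p|^2p_i\rangle+Q'm_i.$$

The moments of orders three, two and one in (14) give, respectively,

$$\nabla c=0,\qquad b_{l,x_i}+b_{i,x_l}=-c_t\delta_{il},\qquad b_t+\nabla a=0.$$

Hence

$$b=-\tfrac12c_tx+\omega x+\beta(t),\qquad a=\tfrac14c_{tt}|x|^2-\beta_t\cdot x+a_0(t).$$

Here $\omega$ is skew-symmetric, and it is constant because $b_t$ is a gradient.

The remaining condition is

$$c_t\Big(Q'-\frac d2\rho Q''\Big)+a_t=0.$$

It gives $\nabla a_t=0$, so $c_{ttt}=0$ and $\beta_{tt}=0$. It also shows that $c_t=0$ unless $Q'-\frac d2\rho Q''$ is constant, which means $Q=\kappa\rho^{1+2/d}$ up to an affine term. In either case $a_0$ is constant. The resulting densities are those listed. ∎

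These densities are familiar from gas dynamics [1, 9]. The content of Theorem 3 is that infinitely many moments and their derivatives give no others.

## 6 Galilean Invariant Lattices

We now describe the exceptional Hamiltonians in the Galilean invariant class

$$h=\frac{|m|^2}{2\rho}+\varepsilon .$$

Here $\varepsilon$ depends on $\rho$ and the central moments $\langle(p-u)^\alpha\rangle$, $|\alpha|\ge2$, where $u=m/\rho$.

Let $E_\varepsilon=p^\alpha\partial\varepsilon/\partial A^\alpha$. Invariance of $\varepsilon$ under shifts of $p$ gives $\langle\partial_iE_\varepsilon\rangle=0$. By (4),

$$\rho_t+D_i(\rho u_i)=0,\qquad\rho(u_{l,t}+u_iD_iu_l)+D_i\sigma_{il}=0, \tag{15}$$

with the stress tensor

$$\sigma_{il}=\langle(p_l-u_l)\,\partial_iE_\varepsilon\rangle+\delta_{il}\big(\langle E_\varepsilon\rangle-\varepsilon\big). \tag{16}$$

This tensor depends only on $\rho$ and the central moments. For $\varepsilon=Q(\rho)$ it equals $(\rho Q'-Q)\delta_{il}$.

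**Theorem 4.** *An admissible Galilean invariant lattice has a hydrodynamic conserved density outside the span of $1,\rho,m,h$ if and only if one of the following holds.*

*(a) The vector $\sigma_{il}b_l$ is constant for some constant $b\ne0$. Then $\rho\,\phi(b\cdot u)$ is conserved for every function $\phi$.*

*(b) $\varepsilon=Q(\rho)+C$, where $Q''\not\equiv0$ and the tensor (16) of $C$ vanishes. Then there are exactly $d+3$ hydrodynamic conservation laws, with densities*

$$\rho,\qquad m_i,\qquad\frac{|m|^2}{2\rho}+Q(\rho),\qquad C.$$

**Proof.** By Theorem 1 it suffices to find the conserved densities $\Psi=\rho\,\psi(\rho,u)$. We work locally, using $\rho$, $u$ and the central moments as coordinates.

By (15), $\Psi$ is conserved if and only if the forms $u_i\,d\Psi+\rho\Psi_\rho\,du_i+\psi_{u_l}d\sigma_{il}$ are closed. This means

$$d(\rho^2\psi_\rho)\wedge du_i+d\psi_{u_l}\wedge d\sigma_{il}=0 .$$

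The coefficient of $du_j\wedge du_i$ with $j\ne i$ gives $\psi_{\rho u_j}=0$. Since $d\ge2$, this holds for every $j$, so $\psi=\phi(u)+\chi(\rho)$. The remaining condition is

$$\phi_{u_ju_l}\,d\sigma_{il}=\delta_{ij}\,d(\rho^2\chi'). \tag{17}$$

Suppose first that $\rho^2\chi'$ is constant. If $\Psi$ is not affine in $\rho,m$, the Hessian of $\phi$ has a nonzero row $b$ at some point. Then (17) gives (a), by analyticity of $\sigma$. Conversely, under (a) every $\phi(b\cdot u)$ solves (17) with $\chi=0$.

Now suppose that $\rho^2\chi'$ is not constant. Then (17) shows that the Hessian of $\phi$ is invertible and that $\sigma$ is a nonconstant function of $\rho$ alone.

For a traceless matrix $M$, let $\xi_M$ be the vector field on the moments generated by $p\mapsto e^{\tau M}p$. Then $\xi_M\rho=0$ and $\xi_M\varepsilon=M_{il}\sigma_{il}(\rho)$. So commutators of these fields annihilate $\varepsilon$. Commutators span $\mathfrak{sl}(d)$, and therefore $\sigma_{il}=P(\rho)\delta_{il}$. Choosing $Q$ with $\rho Q'-Q=P$, we obtain (b).

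Conversely, under (b) equation (17) reads $\phi_{u_iu_j}P'=\delta_{ij}(\rho^2\chi')'$, where $P'=\rho Q''\not\equiv0$. Separating variables gives $\phi_{u_iu_j}=c\,\delta_{ij}$ and $(\rho^2\chi')'=cP'$ with $c$ constant. Hence $\Psi=c\big(|m|^2/2\rho+Q\big)$ up to an affine function of $\rho,m$. ∎

Case (b) occurs. Put $\Theta_{il}=\langle(p_i-u_i)(p_l-u_l)\rangle$ and $C=\det\Theta/\rho^{d+1}$. This function is homogeneous of degree $-1$ in the moments, so $\langle E_C\rangle=-C$. Under a linear change of $p$ it is multiplied by the squared determinant, so $\langle(p_l-u_l)\partial_iE_C\rangle=2\delta_{il}C$. Thus (16) vanishes.

The Hessian of $E_C$ is $2\rho^{-d-1}$ times the cofactor matrix of $\Theta$, so the lattice is admissible. For $d=2$ we obtain the following.

**Corollary.** *The lattice with Hamiltonian density*

$$h=\frac{(A^{1,0})^2+(A^{0,1})^2}{2A^{0,0}}+\frac{(A^{0,0})^2}{2}+\frac1{(A^{0,0})^4}\det\begin{pmatrix}A^{0,0}&A^{1,0}&A^{0,1}\\A^{1,0}&A^{2,0}&A^{1,1}\\A^{0,1}&A^{1,1}&A^{0,2}\end{pmatrix}$$

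*has exactly five hydrodynamic conservation laws.*

In this example (15) is the shallow water system. It also conserves $\rho\,\phi(\operatorname{curl}u/\rho)$ for every function $\phi$. So the derivatives of $\rho,m$ in Theorem 1 cannot be omitted.

## 7 The Russo–Smereka Model

In the scaling of [13], the Russo–Smereka model [14] is the lattice (2) with

$$E=\tfrac12|p|^2+(m-3\xi)\cdot p,\qquad\xi=\nabla\Phi,\qquad\Delta\Phi=\operatorname{div}m .$$

Its energy density is

$$h=\tfrac12\langle|p|^2\rangle+\tfrac12|m|^2-3m\cdot\xi+\tfrac32|\xi|^2 .$$

For $d=1$ it has infinitely many conservation laws (see [4]).

For periodic data, $\xi$ is determined by $m$ and by its own mean value, which we keep constant in time. Let $g(A,\xi)$ be a smooth function of $\xi$ and finitely many moments, defined on a box with $\rho>0$. We call $g$ conserved if its integral over a period cell has zero time derivative for all periodic data and all periods. This holds whenever $g$ has a local flux built from the moments, their derivatives and the derivatives of $\Phi$.

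**Theorem 5.** *For $d\ge2$, the conserved densities $g(A,\xi)$ are exactly the linear combinations of $\rho$, $m_i$, $h$ and the divergences*

$$1,\qquad\xi_i=D_i\Phi,\qquad(m-\xi)\cdot\xi=\operatorname{div}\big(\Phi(m-\xi)\big).$$

**Proof.** The densities $\rho,m_i,h$ are conserved [13]. The integrals of the others depend only on the mean values of $m$ and $\xi$, so they are conserved too.

Conversely, fix a point $(A_0,\xi_0)$ and a vector $k\ne0$. Let $P_k$ be the orthogonal projector onto $k$. For plane waves $A=A(k\cdot x)$ the Poisson equation is solved by

$$\xi=\xi_0+P_k(m-m_0).$$

This substitution turns $h$ and $g$ into functions $h_k$ and $g_k$ of the moments.

The polynomial of $h_k$ differs from $E$ by a linear function of $p$ with constant coefficients. This only adds a constant to $L$. The interaction kernel is

$$K=p\cdot(I-3P_k)q,$$

which is nondegenerate on $U=\operatorname{span}(p_1,\dots,p_d)$. The polynomial $G_k$ of $g_k$ differs from $G=p^\alpha\partial g/\partial A^\alpha$ by a linear function of $p$.

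Conservation of $g$ means that the one-form $LG_k$ has zero integral over all small loops, so it is closed. Hence (8) holds at $(A_0,\xi_0)$ with the kernel $G_k'$, which is rational in $k$. By Lemma 2,

$$G=\tfrac12c(A,\xi)|p|^2+\text{affine}.$$

As in Lemma 4, the kernel $X=G_k'-cK$ satisfies $(L\otimes1)X=(1\otimes L)X$. The operator $L$ raises the degree of nonconstant affine polynomials, and $L1=(1-2\rho)\,k\cdot p+\text{const}$. By Lemma 1, $X=0$ for $\rho\ne\frac12$, and then everywhere by continuity.

Let $V_k$ be the space of variations with $\delta\xi=P_k\delta m$. The part of $X$ quadratic in $p$ shows that $dc$ vanishes on $V_k$. For $d\ge2$ these spaces span all variations, so $c$ is constant.

Therefore $\psi=g-ch$ depends only on $\rho$, $n=m-\xi$ and $\xi$. Its Hessian vanishes on each

$$V_k=\{\delta n\perp k,\ \delta\xi\parallel k\}.$$

Varying $k$, we get $\psi_{\rho\rho}=\psi_{\rho n}=\psi_{\rho\xi}=\psi_{nn}=\psi_{\xi\xi}=0$. So $\psi$ is an affine function plus $n\cdot M\xi$ with a constant matrix $M$. Finally, $\delta n\cdot Mk=0$ whenever $\delta n\perp k$. Thus every $k$ is an eigenvector of $M$, and $M$ is scalar. ∎

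## 8 Conclusion

We proved that an admissible lattice in $d\ge2$ dimensions has no hierarchy of translation invariant local conservation laws involving higher moments. For regular lattices we reduced all local conservation laws to the linear condition (14), and we solved it for the Benney lattice and its barotropic versions. The expectation of [13] that a generic two-dimensional lattice has four conservation laws is correct for translation invariant densities of every differential order. However, a fifth hydrodynamic law need not be accompanied by a sixth.

Some questions remain. We have not classified the lattices whose particle energy has a Hessian of rank at most one. For non-regular lattices we have not treated explicit dependence on $x,t$, and we have listed the densities $\Psi$ of Theorem 1 only in the hydrodynamic Galilean case. Our results concern local densities, so they do not exclude integrability through nonlocal conservation laws or through hydrodynamic reductions.
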